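# Distribution-Based Branching Bisimilarity with Parallel Composition: Finite Axiomatisation, Unique Factorisation and the Boundary of Decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that distribution-based branching bisimilarity is preserved by parallel composition. On finite probabilistic CCS it is the finest congruence that contains state-based branching bisimilarity and hides silent coin tosses. It has a finite equational axiomatisation for this calculus, whereas it has none for the sequential fragment. The finite processes modulo the equivalence are exactly the probability polynomials over a set of prime processes. For interleaving combined with recursion, the equivalence is decidable if the recursion is guarded. Without guardedness it is undecidable, even for normed processes.

## 1 Introduction

In [1], van Glabbeek, Groote and de Vink study a branching bisimilarity $\approx$ that relates probability distributions rather than states. They axiomatise it for finite processes built from prefix, non-deterministic choice and probabilistic choice. Their definition is designed to validate the law

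$$\partial(\tau.P)=P, \tag{T}$$

where $\partial$ turns a state into a Dirac distribution. It says that a coin about to be tossed silently is as good as a coin already tossed. Their objection to earlier notions is that these either reject such identities or are not preserved by parallel composition. However, their own calculus has no parallel operator, and they leave its treatment open, along with that of recursion. Their axioms are also conditional, and unfold into equations of unbounded size.

A small example shows why the parallel operator matters. Put both sides of T in parallel with a process that performs $a$. The left side becomes a state that can either toss the coin or do $a$ first. On the right, the coin has been tossed. So a congruence that satisfies T must also hide some coin tosses that compete with visible actions. We show that, together with the state-based laws, this mechanism produces every identification made by $\approx$. Our results are the following.

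1. **Compositionality.** The equivalence is preserved by all synchronisation operators, including those of CCS, CSP and ACP, on arbitrary probabilistic automata (Theorem 3.2). On finite probabilistic CCS it is the *least* congruence that contains the branching bisimilarity of Segala and Lynch and satisfies T (Corollary 5.3).
2. **Axiomatisability.** With parallel composition, the laws of strong bisimilarity and three unconditional $\tau$-laws are complete for closed terms (Theorem 5.2). Without it, no finite set of equations is complete, even if each equation may be instantiated with arbitrary actions and probabilities (Theorem 6.2).
3. **Structure.** Modulo $\approx$, each finite process is a unique polynomial in prime processes. Probabilistic choice is convex combination and parallel composition is multiplication (Theorem 7.2).
4. **Decidability.** For probabilistic basic parallel processes (BPP), which are infinite-state, $\approx$ is decidable if recursion is guarded (Theorem 8.3). It is undecidable otherwise, even in the normed case (Theorem 8.5).

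*Related work.* Distribution-based *weak* bisimilarity and its compositionality are treated in [5, 6], and decision procedures for finite automata in [7, 8]. Congruence results for *state-based* branching bisimilarities appear in [9, 10]. Probabilistic calculi with a parallel operator are axiomatised, modulo other equivalences, in [11, 12].

The idea that the first $\tau$-law generates the non-probabilistic branching axiom in a sufficiently rich calculus is due to van Glabbeek [13]. We use the auxiliary merges of Bergstra and Klop [14]. Our negative result follows the invariant method of Moller [15] and uses fresh actions for variables as Groote does [16]. Its conclusion runs opposite to Moller's, where adding the parallel operator destroys finite axiomatisability.

Unique parallel decomposition goes back to Milner and Moller [17]. For non-probabilistic branching bisimilarity it is proved in [18, 19]. For BPP, strong bisimilarity is decidable [20], also with probabilities [22], and branching bisimilarity is decidable in the normed non-probabilistic case [23]. Theorem 8.5 shows that the last two results cannot be combined for $\approx$. Our use of Hilbert's basis theorem parallels the use of finitely generated monoid congruences in [21].

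Section 2 recalls the definitions, and Section 3 proves the congruence theorem. Section 4 provides a lemma on which the later sections rest. Sections 5 and 6 concern axiomatisations, Section 7 factorisation, and Section 8 recursion. Section 9 concludes. Two technical proofs are in the appendix.

## 2 Preliminaries

We fix infinitely many names $a$, each with a co-name $\bar a$. These are the visible actions. The letters $\alpha,\beta,\gamma$ also range over the silent action $\tau$. Distributions have finite support, $\delta(s)$ is the Dirac distribution on $s$, and the weights in an indexed convex combination are positive.

An *automaton* consists of states and *steps* $s\xrightarrow{\alpha}\mu$, where $\mu$ is a distribution on states. Different automata are compared in their disjoint union. A set of states is *closed* if no step leaves it. A state is *finite* if it reaches only finitely many steps and no cycle.

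**Definition 2.1 (Transitions).** We write $\mu\xrightarrow{\alpha}\mu'$ if $\mu=\sum_i p_i\delta(s_i)$ and $\mu'=\sum_i p_i\mu_i$ for steps $s_i\xrightarrow{\alpha}\mu_i$. The $s_i$ need not be distinct. The relation $\xrightarrow{(\alpha)}$ is defined in the same way, except that for $\alpha=\tau$ a component may also idle, so that $\mu_i=\delta(s_i)$. The reflexive transitive closure of $\xrightarrow{(\tau)}$ is $\Rightarrow$.

**Definition 2.2 ([1]).** A symmetric relation $\mathcal R$ on distributions is a *branching bisimulation* if the following hold whenever $\mu\mathrel{\mathcal R}\nu$.

- *Decomposition.* If $\mu=\sum_i p_i\mu_i$, then $\nu\Rightarrow\bar\nu=\sum_i p_i\nu_i$ with $\mu\mathrel{\mathcal R}\bar\nu$ and $\mu_i\mathrel{\mathcal R}\nu_i$ for all $i$.
- *Transfer.* If $\mu\xrightarrow{\alpha}\mu'$, then $\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\nu'$ with $\mu\mathrel{\mathcal R}\bar\nu$ and $\mu'\mathrel{\mathcal R}\nu'$.

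The largest branching bisimulation is $\approx$. Requiring $\bar\nu=\nu$ in the first clause gives *state-based* branching bisimilarity, which on finite states is that of Segala and Lynch [3]. Requiring in addition $\nu\xrightarrow{\alpha}\nu'$ in the second clause gives strong bisimilarity $\sim$.

States satisfy $s\approx_{\mathrm{rb}}t$ if each $\delta(s)\xrightarrow{\alpha}\mu$ is matched by some $\delta(t)\xrightarrow{\alpha}\nu\approx\mu$, and conversely. A state $s$ is *rigid* if it has no step $s\xrightarrow{\tau}\mu$ with $\mu\approx\delta(s)$.

The *basic calculus* has non-deterministic terms $E$ and probabilistic terms $P$:

$$E::=\mathbf 0\mid\alpha.P\mid E+E,\qquad P::=\partial E\mid P\oplus_rP\quad(0<r<1).$$

Here $[\![\partial E]\!]=\delta(E)$ and $[\![P\oplus_rQ]\!]=r[\![P]\!]+(1-r)[\![Q]\!]$. A term $E$ has a step $E\xrightarrow{\alpha}[\![P]\!]$ for each summand $\alpha.P$. We write $P\approx Q$ for $[\![P]\!]\approx[\![Q]\!]$.

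Strong bisimilarity is axiomatised by the theory $AX_p$ ([4], [1, Theorem 6.2]). It consists of the semilattice laws for $+$ and $\mathbf 0$, the three laws of convex combination for $\oplus_r$, and

$$\alpha.P+\alpha.Q=\alpha.P+\alpha.(P\oplus_rQ)+\alpha.Q.$$

We use the following facts from [1, Lemmas 4.7, 4.8, 5.5, 5.7, 5.8, 5.11, 6.12e]. Part (c) is proved in [2].

**Lemma 2.3.**

- (a) Each of $\xrightarrow{\alpha}$, $\xrightarrow{(\alpha)}$ and $\Rightarrow$ is closed under convex combinations. Conversely, such a transition from $\sum p_i\mu_i$ is a combination, with weights $p_i$, of such transitions from the $\mu_i$.
- (b) The relation $\approx$ is an equivalence and is closed under convex combinations. If $\mu\approx\nu$ and $\mu\Rightarrow\mu'$, then $\nu\Rightarrow\nu'\approx\mu'$ for some $\nu'$.
- (c) On finite states, if $r\mu+(1-r)\rho\approx r\nu+(1-r)\rho'$ with $r>0$ and $\rho\approx\rho'$, then $\mu\approx\nu$.
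- (d) If $\mu$ is supported on finite rigid states and $\mu\Rightarrow\mu'\approx\mu$, then $\mu'=\mu$.

The proofs of (a) and (b) use only finiteness of supports, so they apply to every automaton. Parts (c) and (d) carry over from basic terms because a finite state unfolds into such a term. We do not use the completeness theorem for $\approx$ in [1].

## 3 Parallel composition

We treat all the usual static operators at once.

**Definition 3.1 (Product).** A *table* $\Gamma$ is a set of triples $(a,b,\gamma)$. Each of $a,b$ is a visible action or the symbol $*$, and they are not both $*$. By convention $s\xrightarrow{*}\delta(s)$. The $\Gamma$-product of two automata has the states $(s,t)$ and the following steps, where $\otimes$ denotes the product of distributions.

- $(s,t)\xrightarrow{\tau}\mu\otimes\delta(t)$ if $s\xrightarrow{\tau}\mu$, and symmetrically.
- $(s,t)\xrightarrow{\gamma}\mu\otimes\nu$ if $(a,b,\gamma)\in\Gamma$, $s\xrightarrow{a}\mu$ and $t\xrightarrow{b}\nu$.

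The triples $(a,*,a)$ and $(*,a,a)$ give interleaving. Adding $(a,\bar a,\tau)$ gives the parallel operator of CCS. Restriction, hiding and renaming are products with $\mathbf 0$.

**Theorem 3.2 (Congruence).** In every product, $\mu\approx\nu$ implies $\mu\otimes\rho\approx\nu\otimes\rho$, and symmetrically.

*Proof.* Let $\mathcal R$ relate $\xi=\sum_tp_t\,\mu_t\otimes\delta(t)$ to $\zeta=\sum_tp_t\,\nu_t\otimes\delta(t)$ whenever $\mu_t\approx\nu_t$ for all $t$. By Lemma 2.3b, $\mathcal R$ is closed under convex combinations. It contains the pairs in the statement. We show that it is a branching bisimulation.

Suppose $\xi=\sum_jq_j\xi_j$, and write $\xi_j=\sum_tq_{jt}\,\mu_{jt}\otimes\delta(t)$. Then $\mu_t=\sum_j(q_jq_{jt}/p_t)\mu_{jt}$. Hence $\nu_t\Rightarrow\bar\nu_t=\sum_j(q_jq_{jt}/p_t)\nu_{jt}$ with $\bar\nu_t\approx\mu_t$ and $\nu_{jt}\approx\mu_{jt}$. Silent steps of a component are always enabled in the product. So $\zeta\Rightarrow\sum_jq_j\zeta_j$ for $\zeta_j=\sum_tq_{jt}\,\nu_{jt}\otimes\delta(t)$, as required.

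Now suppose $\xi\xrightarrow{\gamma}\xi'$ through steps $(s_j,t_j)\xrightarrow{\gamma}\mu'_j\otimes\eta_j$ with weights $q_j$. By the previous paragraph, $\zeta\Rightarrow\sum_jq_j\,\nu_j\otimes\delta(t_j)$ with $\nu_j\approx\delta(s_j)$. If $s_j$ does not move, put $\bar\nu_j=\nu'_j=\nu_j$. If it takes a step $s_j\xrightarrow{\alpha}\mu'_j$, choose $\nu_j\Rightarrow\bar\nu_j\xrightarrow{(\alpha)}\nu'_j$ with $\bar\nu_j\approx\delta(s_j)$ and $\nu'_j\approx\mu'_j$. In both cases $\bar\nu_j\otimes\delta(t_j)\xrightarrow{(\gamma)}\nu'_j\otimes\eta_j$. The combination of these transitions with weights $q_j$ is the required answer. ∎

*Finite probabilistic CCS* extends the basic calculus with parallel composition $\parallel$ and restriction $\backslash a$ on both sorts. On probabilistic terms they denote the corresponding product distributions. It also has the left merge and the communication merge. The term $E\mathbin{\lfloor\!\lfloor}F$ has those steps of $E\parallel F$ in which $E$ moves alone, and $E\mid F$ has those in which the two communicate.

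**Corollary 3.3.** The pair $(\approx_{\mathrm{rb}},\approx)$ is a congruence on finite probabilistic CCS.

*Proof.* The basic operators are covered by [1, Lemma 5.9], and the new probabilistic operators by Theorem 3.2. For the others it suffices to match single steps. Let $E\approx_{\mathrm{rb}}E'$. A step of $E\parallel F$ in which $E$ takes part is matched by using the corresponding transition of $\delta(E')$. Any other step is copied, using $\delta(E)\approx\delta(E')$. The targets are equivalent by Theorem 3.2. The same argument applies to the second argument and to the remaining operators. ∎

## 4 Independent sets of states

We now describe the only two ways in which a new state can be equivalent to a distribution over states already understood.

**Definition 4.1.** A state $s$ *reduces* to $\rho$, written $s\rhd\rho$, if $\rho\xrightarrow{(\alpha)}\eta$ for every step $s\xrightarrow{\alpha}\eta$, and moreover

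- (i) $s$ has the step $s\xrightarrow{\tau}\rho$, or
- (ii) $\rho=\delta(t)$, and $\delta(s)\xrightarrow{\alpha}\eta$ for every step $t\xrightarrow{\alpha}\eta$.

**Lemma 4.2.** If $s\rhd\rho$, then $\delta(s)\approx\rho$. If $\rho$ is Dirac, the two are even state-based branching bisimilar.

*Proof.* Add $(\delta(s),\rho)$ and its converse to the identity relation. Decompositions of $\delta(s)$ are trivial, and its transitions are matched by $\rho$. In case (i), $\delta(s)$ answers any challenge from $\rho$ by first moving to $\rho$. In case (ii), it matches the transitions of $\rho$ directly. If $\rho$ is Dirac, no move is needed to answer a decomposition. ∎

Call a closed set $D$ of finite states *independent* if distinct distributions over $D$ are never related by $\approx$.

**Lemma 4.3 (Reduction).** Let $D$ be independent, and let $s\notin D$ be a finite state whose steps lead to distributions over $D$. If $D\cup\{s\}$ is not independent, then $s\rhd\rho$ for some distribution $\rho$ over $D$.

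*Proof.* Take $\mu\neq\nu$ over $D\cup\{s\}$ with $\mu\approx\nu$ and $\mu(s)\ge\nu(s)$. Cancelling $\nu(s)\delta(s)$ by Lemma 2.3c, we may assume $\nu(s)=0$. Then $\mu(s)>0$, as $D$ is independent. The decomposition clause yields $\rho$ over $D$ with $\delta(s)\approx\rho$.

A step $s\xrightarrow{\alpha}\eta$ is answered by $\rho\Rightarrow\bar\rho\xrightarrow{(\alpha)}\eta'$ with $\bar\rho\approx\rho$ and $\eta'\approx\eta$. Independence gives $\bar\rho=\rho$ and $\eta'=\eta$. So $\rho\xrightarrow{(\alpha)}\eta$. If $s$ has a $\tau$-step to $\rho$, we are in case (i). Assume it has none.

Let $\varphi(\mu)$ be the expected length of the longest $\tau$-path from a state drawn from $\mu$. A transition $\xrightarrow{(\tau)}$ that changes a distribution lowers $\varphi$ strictly. Hence $\varphi(\eta)<\varphi(\rho)$ for every step $s\xrightarrow{\tau}\eta$.

We claim that $\delta(s)\Rightarrow\bar\nu\approx\delta(s)$ implies $\bar\nu=\delta(s)$. Otherwise $\bar\nu=x\delta(s)+(1-x)\omega$ with $x<1$, where $\omega$ is over $D$ and $\varphi(\omega)<\varphi(\rho)$. But $\rho\approx\bar\nu\approx x\rho+(1-x)\omega$, so $\omega=\rho$ by independence. This is a contradiction.

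By the claim, the decomposition $\rho=\sum_t\rho(t)\delta(t)$ is answered by $\delta(s)$ itself. So $\delta(t)\approx\delta(s)\approx\rho$ for each $t$ in the support, and $\rho=\delta(t)$. Likewise, a step $t\xrightarrow{\alpha}\eta$ is answered by $\delta(s)\xrightarrow{(\alpha)}x\delta(s)+(1-x)\omega\approx\eta$, where $\delta(s)\xrightarrow{\alpha}\omega$ if $x<1$. By independence $\eta=x\delta(t)+(1-x)\omega$. As $t$ lies on no cycle, $x=0$. So $\delta(s)\xrightarrow{\alpha}\eta$, and we are in case (ii). ∎

## 5 A finite axiomatisation

The theory $AX_\parallel$ consists of $AX_p$ and the laws of Table 1. It has finitely many equations, parametrised only by actions and probabilities.

$$\begin{array}{ll}\hline
E\parallel F=E\mathbin{\lfloor\!\lfloor}F+F\mathbin{\lfloor\!\lfloor}E+E\mid F & P\parallel Q=Q\parallel P\\
\mathbf 0\mathbin{\lfloor\!\lfloor}F=\mathbf 0 & \partial E\parallel\partial F=\partial(E\parallel F)\\
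\alpha.P\mathbin{\lfloor\!\lfloor}F=\alpha.(P\parallel\partial F) & (P\oplus_rQ)\parallel R=(P\parallel R)\oplus_r(Q\parallel R)\\
(E+E')\mathbin{\lfloor\!\lfloor}F=E\mathbin{\lfloor\!\lfloor}F+E'\mathbin{\lfloor\!\lfloor}F & \mathbf 0\backslash a=\mathbf 0\\
E\mid F=F\mid E & (E+F)\backslash a=E\backslash a+F\backslash a\\
\mathbf 0\mid F=\mathbf 0 & (\alpha.P)\backslash a=\mathbf 0\quad\text{if }\alpha\in\{a,\bar a\}\\
(E+E')\mid F=E\mid F+E'\mid F & (\alpha.P)\backslash a=\alpha.(P\backslash a)\quad\text{otherwise}\\
a.P\mid\bar a.Q=\tau.(P\parallel Q) & (\partial E)\backslash a=\partial(E\backslash a)\\
\alpha.P\mid\beta.Q=\mathbf 0\quad\text{otherwise} & (P\oplus_rQ)\backslash a=P\backslash a\oplus_rQ\backslash a\\\hline
\end{array}$$

$$\begin{array}{ll}
\mathrm T & \partial(\tau.P)=P\\
\mathrm B & \partial(E+\tau.\partial(E+F))=\partial(E+F)\\
\mathrm G_1 & \partial\big(E+\tau.P+\tau.(P\oplus_r\partial(E+\tau.P))\big)=\partial(E+\tau.P)\\\hline
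\end{array}$$

*Table 1. Expansion laws and $\tau$-laws.*

The expansion laws are sound for $\sim$ and rewrite every closed term into a basic one. Hence strongly bisimilar closed terms are provably equal, which we use without further mention.

The main step is to derive the conditional axiom BP of [1]. We let a silent coin run in parallel with a process that reads its outcome only when needed.

**Lemma 5.1.** Let $E$ and $P$ be basic terms such that $[\![P]\!]\xrightarrow{(\alpha)}\eta$ for each step $E\xrightarrow{\alpha}\eta$. Then $AX_\parallel\vdash\partial(E+\tau.P)=P$.

*Proof.* We use induction on $P$, for all $E$ at once.

Let $P=\partial F$, and put $U=F+\tau.\partial F$. By B, $\partial U=\partial F$. Each transition $\delta(F)\xrightarrow{(\alpha)}\eta$ gives $\delta(U)\xrightarrow{\alpha}\eta$, so $E+U=U$. By B again, $\partial(E+\tau.\partial U)=\partial U$. Replacing $\partial U$ by $\partial F$ finishes this case.

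Let $P=P_1\oplus_rP_2$ and $E=\sum_j\alpha_j.Q_j$. By Lemma 2.3a there are basic terms $Q_{j1},Q_{j2}$ with $Q_j=Q_{j1}\oplus_rQ_{j2}$ and $[\![P_i]\!]\xrightarrow{(\alpha_j)}[\![Q_{ji}]\!]$. The induction hypothesis gives

$$\partial\Big(\sum_j\alpha_j.Q_{ji}+\tau.P_i\Big)=P_i\qquad(i=1,2).\tag{1}$$

Take fresh names $l,m$. Write $R\lhd K$ for $(R\parallel\partial K)\backslash l\backslash m$, and put

$$S=\partial(l.\partial\mathbf 0)\oplus_r\partial(m.\partial\mathbf 0),\qquad K_j=\bar l.Q_{j1}+\bar m.Q_{j2},\qquad K=\bar l.P_1+\bar m.P_2+\sum_j\alpha_j.\partial K_j.$$

By expansion, T and (1),

$$\begin{aligned}
S\lhd K_j&=\partial(\tau.Q_{j1})\oplus_r\partial(\tau.Q_{j2})=Q_j,\\
S\lhd K&=\partial\Big(\tau.P_1+\sum_j\alpha_j.\partial(\tau.Q_{j1})\Big)\oplus_r\partial\Big(\tau.P_2+\sum_j\alpha_j.\partial(\tau.Q_{j2})\Big)=P.
\end{aligned}$$

Since $S=\partial(\tau.S)$, one more expansion gives

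$$P=\partial(\tau.S)\lhd K=\partial\Big(\tau.(S\lhd K)+\sum_j\alpha_j.\big(\partial(\tau.S)\lhd K_j\big)\Big)=\partial(\tau.P+E).\qquad∎$$

**Theorem 5.2 (Completeness).** For closed terms of finite probabilistic CCS, $P\approx Q$ iff $AX_\parallel\vdash P=Q$, and $E\approx_{\mathrm{rb}}F$ iff $AX_\parallel\vdash E=F$.

*Proof.* The three $\tau$-laws are instances of Lemma 4.2. Soundness follows from Corollary 3.3.

For completeness we may assume that the terms are basic. We build an independent set $D$, starting from $\emptyset$, such that each of their subterms $\partial E$ is provably equal to a term denoting a distribution over $D$. We treat these subterms in order of size.

By the earlier rounds, $E$ is provably equal to a term $E'$ whose steps lead to distributions over $D$. If $D\cup\{E'\}$ is independent, we add $E'$ to $D$. Otherwise $E'\rhd\rho$ by Lemma 4.3.

In case (i), $E'$ has a summand $\tau.P$ with $[\![P]\!]=\rho$. Lemma 5.1 gives $\partial E'=\partial(E'+\tau.P)=P$.

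In case (ii), $\rho=\delta(F)$ and $E'\sim F+E'$. We add the summands of $E'$ to $F$ one by one, maintaining $\partial H=\partial F$ for the current sum $H$. Let $\alpha.Q$ be the next summand. Then $\delta(F)\xrightarrow{(\alpha)}[\![Q]\!]$, which leaves three possibilities.

- If $\delta(F)\xrightarrow{\alpha}[\![Q]\!]$, then $H+\alpha.Q\sim H$.
- If $\alpha=\tau$ and $Q=\partial F$, then $Q=\partial H$ and B applies.
- Otherwise $\alpha=\tau$ and $Q=R\oplus_r\partial F=R\oplus_r\partial H$ with $\delta(F)\xrightarrow{\tau}[\![R]\!]$. Then $H\sim H+\tau.R$, and $\mathrm G_1$ applies.

Each time we obtain $\partial(H+\alpha.Q)=\partial H$. Thus $\partial E'=\partial F$, and the construction is complete.

If $P\approx Q$, the terms over $D$ obtained for $P$ and $Q$ denote the same distribution by independence. So they are provably equal. If $E\approx_{\mathrm{rb}}F$, rewrite the targets of their steps into terms over $D$. The resulting states have the same transitions, so they are strongly bisimilar and provably equal. ∎

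The theorem shows that compositionality leaves no finer alternative to the definition in [1].

**Corollary 5.3.** On finite probabilistic CCS, $(\approx_{\mathrm{rb}},\approx)$ is the least congruence that contains $\sim$, contains state-based branching bisimilarity of probabilistic terms, and satisfies T.

*Proof.* It has these properties. By Lemma 4.2, the laws B and $\mathrm G_1$ hold for state-based branching bisimilarity. So every congruence with these properties satisfies $AX_\parallel$, and Theorem 5.2 applies. ∎

## 6 No finite axiomatisation for the basic calculus

The parallel operator in Lemma 5.1 cannot be traded for finitely many further equations. In this section terms belong to the basic calculus. They may contain non-deterministic variables $x,y$ and probabilistic variables $X$.

An equation is *sound* if all its closed instances hold for $\approx_{\mathrm{rb}}$ or $\approx$, according to sort. Its *width* is the largest number of prefix summands in one of its non-deterministic subterms. The width does not depend on the actions or probabilities that occur.

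Given finitely many terms and a closed substitution $\sigma$ for their variables, choose a fresh name $g_v$ for each variable $v$. Define the *generic substitution* by $\theta(x)=g_x.\partial\mathbf 0$ and $\theta(X)=\partial(g_X.\partial\mathbf 0)$. The next lemma is proved in the appendix.

**Lemma 6.1.** For probabilistic terms $t,u$, if $\theta t\approx\theta u$ then $\sigma t\approx\sigma u$.

Fix $n$ and distinct names $a,b_1,\dots,b_n,c_1,\dots,c_n$. We also write $b_j$ for the state $b_j.\partial\mathbf 0$, and likewise $c_j$. Put

$$F=\sum_ja.\partial b_j,\qquad G=\sum_ja.\partial c_j,\qquad U=\tau.(\partial F\oplus_{1/2}\partial G)+\sum_ja.(\partial b_j\oplus_{1/2}\partial c_j).$$

**Theorem 6.2.** The equations

$$\partial U=\partial F\oplus_{1/2}\partial G\qquad\text{and}\qquad a.\partial U=a.(\partial F\oplus_{1/2}\partial G)$$

are sound. Neither is derivable from the set of all sound equations of width less than $n$. Hence no sound set of equations of bounded width is complete for the closed basic terms of either sort.

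*Proof.* Soundness follows from Lemma 4.2. Put $\pi=\frac12\delta(F)+\frac12\delta(G)$ and $\eta_j=\frac12\delta(b_j)+\frac12\delta(c_j)$. The set consisting of $F$, $G$, $\mathbf 0$ and all $b_j,c_j$ has no $\tau$-steps, and is independent by Lemma 4.3. We make two observations about a distribution $\xi=\sum_kp_k\delta(E_k)\approx\pi$.

**(O1)** Each $\delta(E_k)$ is equivalent to some $\lambda_k\delta(F)+(1-\lambda_k)\delta(G)$. The target of any $a$-step of $E_k$ is then equivalent to $\lambda_k\kappa+(1-\lambda_k)\kappa'$, with $\kappa$ over the $b_j$ and $\kappa'$ over the $c_j$. This follows from the two clauses of Definition 2.2.

**(O2)** Suppose all $\lambda_k=\frac12$ and $\xi\xrightarrow{a}\eta\approx\eta_j$. Then every step used in this transition has a target equivalent to $\eta_j$. Indeed, by independence the $\kappa$'s of these steps average to $\delta(b_j)$, so they all equal $\delta(b_j)$. The same holds for the $\kappa'$'s and $\delta(c_j)$.

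Call a closed term $E$ *wide* if $\delta(E)\approx\pi$ and, for every $j$, there is a transition $\delta(E)\xrightarrow{a}\eta\approx\eta_j$. This property is invariant under $\approx_{\mathrm{rb}}$. Call $E$ an *inner state* of a closed term if $\partial E$ is a subterm of it.

The left sides of the two equations have the wide inner state $U$. The right sides have no wide inner state. A derivation is a chain of replacements $C[\sigma t]\mapsto C[\sigma u]$ between closed terms, where $t=u$ is sound and of width less than $n$. So it suffices to show that such a replacement preserves the existence of a wide inner state.

If the occurrence of that state is disjoint from the hole or contains it, this follows from congruence. Assume, therefore, that it is an inner state of $\sigma t$. By soundness, $\theta t$ and $\theta u$ are equivalent. Follow a path in $\theta t$ with the decomposition and transfer clauses, using the root condition for the first step if $t$ is non-deterministic. This shows:

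$(*)$ *Every inner state of $\theta t$ is equivalent to a distribution over inner states of $\theta u$.*

In particular, an action $g_v$ that occurs in $\theta t$ also occurs in $\theta u$. So every variable of $t$ occurs in $u$. This settles the case where the wide state is an inner state of some $\sigma(v)$.

In the remaining case the wide state is $\sigma e$ for a subterm $\partial e$ of $t$. By (O2), it has for each $j$ an $a$-step with target equivalent to $\eta_j$. These $n$ steps are distinct, and $e$ has fewer than $n$ prefix summands. So for some $j_0$, such a step comes from $\sigma(x)$, where $x$ is a variable summand of $e$.

By $(*)$, $\delta(\theta e)\approx\nu=\sum_kp_k\delta(s_k)$ for inner states $s_k$ of $\theta u$. We may take the $s_k$ rigid, by repeatedly replacing a non-rigid state with an equivalent $\tau$-target. By Lemma 2.3d, each visible step of $\theta e$ is then matched by a transition of $\nu$ itself. This has two consequences.

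- For each variable summand $y$ of $e$, including $x$, every $s_k$ has a $g_y$-step. So $s_k=\theta e_k$ for a subterm $\partial e_k$ of $u$, and $e_k$ has all variable summands of $e$.
- For each summand $a.t'$ of $e$, we have $[\![\theta t']\!]\approx\sum_kp_k\sum_iq_{ki}[\![\theta u_{ki}]\!]$ for some summands $a.u_{ki}$ of $e_k$ and weights with $\sum_i q_{ki}=1$.

By Lemma 6.1, the last equivalence also holds with $\sigma$ in place of $\theta$. The same lemma gives $\xi:=\sum_kp_k\delta(\sigma e_k)\approx\delta(\sigma e)\approx\pi$. Thus every $a$-step of $\sigma e$ is matched, up to $\approx$, by a transition of $\xi$.

Each $\sigma e_k$ has the step of $\sigma(x)$ whose target is equivalent to $\eta_{j_0}$. By (O1) this forces $\lambda_k=\frac12$. Now (O2) shows that every $\sigma e_k$ is wide. These are inner states of $\sigma u$. ∎

## 7 Unique factorisation

Let $\Pi$ be a well-ordered set of closed terms $\sum_j\alpha_j.P_j$, called *primes*. We require each $P_j$ to be a probabilistic choice between parallel compositions of earlier primes.

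Up to $\sim$, parallel composition is associative and commutative with unit $\mathbf 0$. So we write parallel compositions of primes as monomials, with $1$ for $\mathbf 0$. Distributions over monomials are then *probability polynomials*, that is, polynomials with non-negative coefficients that sum to one.

The monomials form an automaton $\mathrm{Mon}(\Pi)$ of finite states. It has a step $qm\xrightarrow{\alpha}gm$ whenever $q\xrightarrow{\alpha}g$. It has a step $qq'm\xrightarrow{\tau}gg'm$ whenever $q\xrightarrow{a}g$ and $q'\xrightarrow{\bar a}g'$.

**Lemma 7.1.** Let $\mathrm{Mon}(\Pi)$ be independent. Let $z$ be a term whose steps lead to probability polynomials over $\Pi$, and suppose $z$ is not equivalent to any such polynomial. Then $\mathrm{Mon}(\Pi\cup\{z\})$ is independent.

*Proof.* By *degree* we mean the exponent of $z$. All monomials in the target of a step have the same degree. It is the degree of the source minus the number of copies of $z$ that take part. Consequently:

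$(\dagger)$ *If $h,g$ are over $\Pi$ and $z^ih\xrightarrow{(\alpha)}z^ig$, then $h\xrightarrow{(\alpha)}g$. The same holds for $\xrightarrow{\alpha}$.*

Also, $z$ and all primes have at least one step, since they are not equivalent to $1$.

Suppose the lemma fails. Take a minimal finite closed set $M$ of monomials that is not independent. Choose $m\in M$ of largest degree $j$ and, subject to that, with the longest outgoing path. Then $j\ge1$, and no step from $M$ can reach $m$. So $M\setminus\{m\}$ is closed, and it is independent by minimality.

By Lemma 4.3, $m\rhd\rho$ for some $\rho$ over $M\setminus\{m\}$. In both cases of Definition 4.1 we have $\rho=z^{j'}h$ with $j'\le j$ and $h$ over $\Pi$. Write $m=z^jw$.

*Case $j'=j$.* Each step $w\xrightarrow{\alpha}g$ gives a step $m\xrightarrow{\alpha}z^jg$, so $h\xrightarrow{(\alpha)}g$ by $(\dagger)$. In case (i), the step from $m$ to $\rho$ keeps the degree, so it comes from a step $w\xrightarrow{\tau}h$. In case (ii), $h$ is a monomial, and each step $h\xrightarrow{\alpha}g$ gives $\delta(w)\xrightarrow{\alpha}g$ by $(\dagger)$. Either way $w\rhd h$. As $h\neq w$, Lemma 4.2 contradicts the independence of $\mathrm{Mon}(\Pi)$.

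*Case $j'<j$.* Then $w=1$, since otherwise $m$ has a step to degree $j$, which $\rho$ cannot match. Each step $z\xrightarrow{\alpha}g$ gives $\rho\xrightarrow{(\alpha)}z^{j-1}g$. So $j'=j-1$ and $h\xrightarrow{(\alpha)}g$.

In case (i), the step from $z^j$ to $\rho$ comes from a step $z\xrightarrow{\tau}h$. Then $z\rhd h$, contrary to the assumption on $z$.

In case (ii), $j=1$ would again give $z\approx h$, so $j\ge2$. Each step $z\xrightarrow{\alpha}g$ gives a step from $\rho$ to $z^{j-2}gh$. Hence $\delta(z^j)\xrightarrow{\alpha}z^{j-2}gh$. Only communications between two copies of $z$ lower the degree by two. So all steps of $z$ are silent, and yet $z$ communicates with itself. This is impossible. ∎

**Theorem 7.2 (Factorisation).** There is a set $\Pi$ of primes such that every closed probabilistic term $P$ of finite probabilistic CCS is equivalent to exactly one probability polynomial $f_P$ over $\Pi$. Every probability polynomial arises in this way, and

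$$f_{P\oplus_rQ}=rf_P+(1-r)f_Q,\qquad f_{P\parallel Q}=f_Pf_Q.$$

*Proof.* Well-order the closed basic non-deterministic terms so that smaller terms come first. We build $\Pi$ by transfinite recursion, keeping $\mathrm{Mon}(\Pi)$ independent and every earlier term equivalent to a polynomial.

In the next term, replace the target of each step by an equivalent polynomial. This gives an equivalent state $z$. Add $z$ to $\Pi$ unless it is equivalent to a polynomial over $\Pi$. Independence is preserved by Lemma 7.1. It is also preserved at limit stages, because supports are finite.

Every closed term is strongly bisimilar to a basic one, so $f_P$ exists. It is unique by independence. Each probability polynomial is denoted by a term, and the two equations follow from Corollary 3.3. ∎

**Corollary 7.3.** In finite probabilistic CCS, $P\parallel R\approx Q\parallel R$ implies $P\approx Q$. Every rigid state is equivalent to a parallel composition of primes, unique up to order.

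*Proof.* The ring $\mathbb R[\Pi]$ has no zero divisors. If $E$ is rigid, Lemma 2.3d shows that $\delta(E)$ is equivalent to each monomial in $f_{\partial E}$. So there is only one such monomial. ∎

Thus the Milner–Moller theorem holds for rigid states. It fails for distributions, because of the identity $(1+z)(1+z^2+z^4)=(1+z+z^2)(1+z^3)$ from [24]. After normalisation its four factors are processes, and none has a proper factorisation with non-negative coefficients.

## 8 Recursion

**Definition 8.1.** A *probabilistic BPP* consists of finitely many constants and finitely many rules $Z\xrightarrow{\alpha}f$. Here $Z$ is a constant and $f$ is a rational probability polynomial over the constants. Its states are the monomials, and its steps are $Zm\xrightarrow{\alpha}fm$.

It is *guarded* if the relation "$Z'$ occurs in the target of a $\tau$-rule for $Z$" is acyclic. It is *normed* if every constant can reach $1$.

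Multiplication is now interleaving, so it preserves $\approx$ by Theorem 3.2. The problem we consider is to decide $\mu\approx\nu$ for given rational probability polynomials.

A guarded system is finitely branching and has no infinite $\tau$-path. Call any automaton with these two properties *convergent*. Take a counter with steps $i+1\xrightarrow{a}\delta(i)$ for all visible $a$, and form the product for the table of all triples $(a,a,a)$. The *projection* $\mu{\restriction}n=\mu\otimes\delta(n)$ behaves as $\mu$, but allows only $n$ visible actions. In a convergent automaton it is supported on finite states, by König's lemma.

In the real vector space with the states as a basis, put

$$J_n=\{\lambda(\mu-\nu)\mid\lambda\ge0,\ \mu{\restriction}n\approx\nu{\restriction}n\},\qquad J=\bigcap_nJ_n.$$

**Lemma 8.2.** In a convergent automaton, $J_0\supseteq J_1\supseteq\cdots$ are subspaces, and $J_0$ contains every difference of distributions. Moreover, $\mu-\nu\in J_n$ iff $\mu{\restriction}n\approx\nu{\restriction}n$, and $\mu-\nu\in J$ iff $\mu\approx\nu$.

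*Proof.* Each $J_n$ is a subspace by Lemma 2.3b. The inclusions follow from Theorem 3.2, as $(\mu{\restriction}(n{+}1)){\restriction}n\sim\mu{\restriction}n$. Projections to $0$ have only silent steps, so the universal relation on them is a branching bisimulation.

If $\mu-\nu=\lambda(\mu'-\nu')$, then $\mu+\lambda\nu'=\nu+\lambda\mu'$. So the claim about $J_n$ follows from Lemma 2.3c. By Theorem 3.2, $\mu\approx\nu$ implies $\mu-\nu\in J$.

For the converse, we show that the pairs with difference in $J$ form a branching bisimulation. Given such a pair $(\mu,\nu)$, let $V$ be spanned by the states reachable from their supports by silent steps followed by at most one visible step. Then $V$ has finite dimension, so $J_n\cap V=J\cap V$ for some $n$. Answer any challenge as $\mu{\restriction}(n{+}1)\approx\nu{\restriction}(n{+}1)$ prescribes. All differences that occur in the answer lie in $J_n\cap V$, hence in $J$. ∎

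In particular, $AX_\parallel$ becomes complete for all convergent automata once we add the rule that processes with equal projections are equal.

**Theorem 8.3 (Decidability).** The relation $\approx$ is decidable for guarded probabilistic BPP.

*Proof.* We show that both inequivalence and equivalence are semi-decidable.

*Inequivalence.* Lemma 4.3 gives an algorithm for finite states. Process them bottom-up, as in Theorem 5.2. For each state $s$, test $s\rhd\rho$ by linear programming, with $\rho$ ranging over the $\tau$-targets of $s$ and the Dirac distributions on $D$. This assigns to each state an equivalent rational distribution over an independent set.

Hence, if $V$ is spanned by finitely many monomials, $J_n\cap V$ is the kernel of a computable rational matrix. By Lemma 8.2, inequivalence is detected by trying all $n$.

*The space $J$ is an ideal.* For a monomial $w$, the projection $(\mu w){\restriction}n$ is strongly bisimilar to the $n$-th projection of the interleaving of $\mu{\restriction}n$ with $w$. By Theorem 3.2, each $J_n$ is therefore an ideal of the polynomial ring, and so is $J$.

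By Hilbert's basis theorem, $J$ is finitely generated. Each $J\cap V$ equals some $J_n\cap V$, and thus has a rational basis. So $J$ is generated by finitely many differences of rational distributions.

*Certificates.* Consider a finite list of pairs of rational distributions that includes the input pair. Let $I$ be the ideal generated by their differences. Let $M$ be the finite set of monomials silently reachable from their supports. The list is a *certificate* if all $\mu,\nu$ over $M$ with $\mu-\nu\in I$ satisfy the following.

1. There are distributions $\nu_s$ over $M$, for $s\in M$, with $\nu_s-\delta(s)\in I$ and $\nu\Rightarrow\sum_s\mu(s)\nu_s$.
2. If $\mu\xrightarrow{\alpha}\mu'$, then $\nu\Rightarrow\bar\nu\xrightarrow{(\alpha)}\nu'$ with $\mu-\bar\nu\in I$ and $\mu'-\nu'\in I$.

These conditions involve finitely many monomials. On their span, membership of $I$ is given by linear equations, computable from a Gröbner basis. The relations $\xrightarrow{\alpha}$ and $\xrightarrow{(\alpha)}$ are definable by linear constraints.

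On $M$, the relation $\Rightarrow$ is the $|M|$-fold composition of $\xrightarrow{(\tau)}$. Indeed, a weak transition is determined by the total mass sent along each step, and the states can send these masses in topological order. So being a certificate is a sentence of the first-order theory of the reals, which is decidable.

If the input pair is equivalent, adding generators of $J$ gives a certificate, by Lemma 8.2.

Conversely, given a certificate, we prove $I\subseteq J_n$ by induction on $n$. For $n=0$ this holds because the coefficients of each element of $I$ sum to zero. Suppose $I\subseteq J_n$. Add to $\approx$ the pairs $(\mu{\restriction}(n{+}1),\nu{\restriction}(n{+}1))$ for $\mu,\nu$ over $M$ with $\mu-\nu\in I$. The result is a branching bisimulation:

- A decomposition $\mu=\sum_ip_i\mu_i$ is answered by $\nu_i=\sum_s\mu_i(s)\nu_s$, using condition 1.
- A transition is answered by condition 2. If its action is visible, then $\mu'-\nu'\in I\subseteq J_n$, so $\mu'{\restriction}n\approx\nu'{\restriction}n$.

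Thus the generators of $I$ lie in the ideal $J_{n+1}$, which completes the induction. Hence $I\subseteq J$, and the input pair is equivalent. Equivalence is therefore detected by enumerating certificates. ∎

We now show that guardedness cannot be dropped. A *letter* is a constant $Z$ whose only rule is $Z\xrightarrow{z}1$, for a visible action $z$ that no other constant uses. For two letters $X,Y$, introduce constants $U_X,U_Y$ with the rules

$$U_Z\xrightarrow{\tau}\tfrac12+\tfrac12ZU_Z\qquad(Z\in\{X,Y\}).$$

Call a polynomial *simple* if it contains only letters, $U_X$ and $U_Y$. Let $\Lambda$ map simple polynomials to power series by substituting $\sum_i2^{-i-1}Z^i$ for $U_Z$.

Silent transitions of simple probability polynomials preserve $\Lambda$. They also preserve the $\approx$-class, by Lemma 4.2 and Theorem 3.2. The appendix proves the following.

**Lemma 8.4.** If $\mu\approx\nu$ for simple probability polynomials, then $\Lambda\mu=\Lambda\nu$.

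**Theorem 8.5 (Undecidability).** The relation $\approx$ is undecidable for normed probabilistic BPP.

*Proof.* Take a deterministic two-counter machine, and write its configurations as monomials $qX^iY^j$. Its instructions can be given as triples $(u_\iota,v_\iota,O_\iota)$, for $1\le\iota\le k$, with $O_\iota\subseteq\{X,Y\}$. Instruction $\iota$ takes $u_\iota w$ to $v_\iota w$ for every monomial $w$ over $O_\iota$. For example, increment, decrement and zero test on $X$ are

$$(q,q'X,\{X,Y\}),\qquad(qX,q',\{X,Y\}),\qquad(q,q',\{Y\}).$$

The machine starts in configuration $q_0$. It *accepts* if it reaches the halting configuration $q_1\ne q_0$, and *rejects* if it halts in any other configuration. Two-counter machines simulate Turing machines [25], so the accepting and the rejecting machines are recursively inseparable.

The letters are $X,Y,L,R$ and the control states. Write $\hat f$ for $f$ with $X/2,Y/2$ substituted for $X,Y$. Put

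$$h_0=q_1-q_0,\qquad h_\iota=2^{|O_\iota|}(\hat v_\iota-\hat u_\iota),\qquad W_\iota=\prod_{Z\in O_\iota}U_Z.$$

Let $b$ be the uniform distribution on the monomials occurring in the polynomials $(L-R)h_\iota$, for $0\le\iota\le k$. Choose a rational $\varepsilon>0$ so small that each $b+\varepsilon(L-R)h_\iota$ is a probability polynomial. Add constants $A_0,\dots,A_k$ and $S$, with the rules

$$A_0\xrightarrow{a}b,\qquad A_\iota\xrightarrow{a}b,\qquad A_\iota\xrightarrow{a}b+\varepsilon(L-R)h_\iota\quad(\iota\ge1),\qquad S\xrightarrow{\tau}F,\qquad S\xrightarrow{a}G.$$

Here, with sums over $1\le\iota\le k$,

$$F=\frac{A_0+\sum_\iota A_\iota W_\iota}{k+1},\qquad G=\frac{b+\varepsilon(L-R)h_0+\sum_\iota bW_\iota}{k+1}.$$

The system is normed. The distributions $G'$ with $F\Rightarrow\bar F\xrightarrow{a}G'$ are exactly

$$G'=\frac{b+\varepsilon(L-R)\sum_\iota h_\iota W'_\iota+\sum_\iota b\bar W_\iota}{k+1},\tag{2}$$

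where $W_\iota\Rightarrow\bar W_\iota$ and $0\le W'_\iota\le\bar W_\iota$ coefficientwise. The polynomial $W'_\iota$ is the part of $\bar W_\iota$ on which $A_\iota$ uses its second rule. In every case $\bar F\approx F$.

*If the machine accepts, then $S\approx F$.* Let $W'_\iota$ be the sum of $2^{-|O_\iota|}\hat w$ over the monomials $w$ such that the run applies $\iota$ to $u_\iota w$. The run is finite and repeats no configuration. So unfolding $U_X$ and $U_Y$ often enough gives $\bar W_\iota\ge W'_\iota$. The sum $\sum_\iota h_\iota W'_\iota$ telescopes to $h_0$. As $\bar W_\iota\approx W_\iota$, equation (2) gives $G'\approx G$.

Add to $\approx$ the pairs $(S,\mu)$ and $(\mu,S)$ with $\mu\approx F$. This is a branching bisimulation. The state $S$ answers any challenge by first moving to $F$. The distribution $\mu$ answers the $\tau$-step of $S$ by idling. It answers the $a$-step by matching $\bar F\xrightarrow{a}G'$.

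*If the machine rejects, then $S\not\approx F$.* Otherwise some $G'$ of the form (2) is equivalent to $G$. By Lemma 8.4 and $\Lambda\bar W_\iota=\Lambda W_\iota$, we get $\sum_\iota h_\iota\,\Lambda W'_\iota=h_0$. Each $\Lambda W'_\iota$ is a series over $O_\iota$ with non-negative coefficients. Substituting $2X,2Y$ for $X,Y$ gives

$$\sum_\iota\ \sum_{w\text{ over }O_\iota}y_{\iota,w}\,(v_\iota w-u_\iota w)=q_1-q_0,\qquad y_{\iota,w}\ge0.$$

Add up the coefficients of the finitely many configurations on the run. Each of them occurs in only finitely many terms. The right side gives $-1$. On the left, if $u_\iota w$ is on the run then so is $v_\iota w$, by determinism. So the left side gives a non-negative number, a contradiction.

A decision procedure for $S\approx F$ would thus separate the accepting from the rejecting machines. ∎

## 9 Concluding remarks

The equivalence of [1] is compositional, and on finite probabilistic CCS it is the least compositional extension of state-based branching bisimilarity by the law T. The same mechanism that forces it also makes it finitely axiomatisable. Viewing distributions as polynomials then gives both unique factorisation and a decision procedure for guarded recursion.

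Several questions remain. Theorem 5.2 concerns closed terms, and we do not know whether the valid open equations have a finite basis. The proofs of Theorems 5.2 and 6.2 use an infinite supply of actions. Theorem 8.3 does not cover communication under recursion, and its proof gives no complexity bound.

## Appendix

**Proof of Lemma 6.1.** Let the prefix summands of $\sigma(x)$ be $\alpha_{xi}.P_{xi}$. With further fresh names $d_{xi}$ and $d_X$, put

$$K=\sum_{x,i}d_{xi}.P_{xi}+\sum_Xd_X.\sigma(X).$$

Take the table with the triples $(g_x,d_{xi},\alpha_{xi})$ and $(g_X,d_X,\tau)$, together with $(a,*,a)$ and $(*,a,a)$ for every visible action $a$ that is not fresh.

In this product, $K$ stays put until the left component performs some $g_v$. The left component then becomes $\mathbf 0$, and $K$ supplies the behaviour of $\sigma(v)$. By structural induction,

$$[\![\theta t]\!]\otimes\delta(K)\sim[\![\sigma't]\!],\qquad\text{where }\sigma'(x)=\sigma(x)\text{ and }\sigma'(X)=\partial(\tau.\sigma(X)).$$

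The same holds for $u$. Theorem 3.2 gives $\sigma't\approx\sigma'u$. By T and congruence, $\sigma t\approx\sigma't$ and $\sigma u\approx\sigma'u$. ∎

**Proof of Lemma 8.4.** For a monomial $m$ over the letters, let $p_m(\mu)$ be the total coefficient in $\Lambda\mu$ of the monomials divisible by $m$. By inclusion–exclusion, these numbers determine $\Lambda\mu$. We prove that $\mu\approx\nu$ implies $p_m(\mu)=p_m(\nu)$, by induction on $m$. For $m=1$ both sides are one.

Let $m=Zm'$ and $\epsilon>0$. Choose $\mu\Rightarrow\mu_1$ such that the monomials containing $U_X$ or $U_Y$ have mass below $\epsilon$. Then $\mu_1\approx\nu$. Write $\mu_1=c\mu_2+(1-c)\mu_3$, where $c\mu_2$ is the part on monomials over the letters that are divisible by $Z$. If $c=0$, then $p_m(\mu)\le\epsilon$. Otherwise

$$p_m(\mu)\le c\,p_{m'}(\mu_2/Z)+\epsilon.$$

In the latter case, the decomposition clause gives $\nu\Rightarrow c\nu_2+(1-c)\nu_3$ with $\nu_2\approx\mu_2$. The transition $\mu_2\xrightarrow{z}\mu_2/Z$ is answered by $\nu_2\Rightarrow\bar\nu\xrightarrow{z}\bar\nu/Z\approx\mu_2/Z$. Since $\Rightarrow$ preserves $\Lambda$, the induction hypothesis gives

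$$p_m(\nu)\ge c\,p_{m'}(\bar\nu/Z)=c\,p_{m'}(\mu_2/Z).$$

In both cases $p_m(\nu)\ge p_m(\mu)-\epsilon$. Letting $\epsilon$ tend to zero and exchanging $\mu$ and $\nu$ finishes the proof. ∎
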